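\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{point}[prop]{}
\newtheorem{Def}[prop]{Definition}
\newtheorem{example}[prop]{Example}

\newcommand{\QQ}{\mathbf Q}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\fc}{bar}
\DeclareMathOperator{\im}{im}

\title{Multidimensional persistence and stable denoising}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 55N31; Secondary 13D02, 05D10}

\begin{document}

\begin{abstract}
We construct a barcode which counts, locates and generates the persistent features of an arbitrary compact $r$-dimensional persistence module. It is an unsigned multiset of diagonal segments, it is additive, and it is $1$-Lipschitz for the interleaving and bottleneck distances. For $r=1$ it is the classical barcode. The bars longer than $\delta$ can be computed in polynomial time. Their number agrees with the feature counting invariant up to a factor $O(\log(1/\delta))$ in the scale and $O(\log^{r-1}(1/\delta))$ in the value. Discarding the shorter bars gives a denoising of nearly minimal rank which is a $1$-Lipschitz functor. We also prove that for $r\geq2$ no Lipschitz denoising has bounded losses, and that for $r\geq 3$ our trade-off between the two losses is optimal among natural denoisings.
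\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give multidimensional persistence modules a barcode that separates features from noise. In one-dimensional persistence the barcode does this because of three facts. It is stable~\cite{Proximity,Induced}. The bars longer than $\delta$ generate the module up to an error $\delta$. Finally, no smaller set of elements generates the module up to that error. We construct an invariant which has the first property exactly, and the other two up to logarithmic factors, for any number of parameters and over any field.

Applying homology to a space filtered by $r$ measurements gives a functor $F\colon\QQ^r\to\Vect_K$. For $r>1$ such functors have no complete discrete invariant~\cite{Multi}, and their decomposition into indecomposables is unstable~\cite{Generic}. Scolamiero, Chach\'olski, Lundman, Ramanujam and \"Oberg~\cite{Noise} proposed to study the least number $\fc(F)_\delta$ of generators of a functor within distance $\delta$ of $F$. They called it the feature counting invariant, and they called a functor which attains the minimum a denoising of $F$. The count is stable, although it is NP-hard to compute~\cite{GC}. It says how many features there are but not which ones they are. Whether the features themselves can be identified in a stable way was left open in~\cite[Section 12 and 13.1]{Noise}.

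The known substitutes for the barcode answer other questions. Barcodes of restrictions to lines are stable~\cite{PBN,RIVET}, but they are determined by the rank invariant, and the rank invariant cannot count features even approximately (see~\ref{ex rank}). Betti diagrams record the generators, including all those created by noise. They and their relative versions satisfy stability theorems in which points of the same module may cancel~\cite{OS,BOOS}, or in which the differentials of the resolution are kept~\cite{AP}. The prunings of Bjerkevik~\cite{Pruning} stabilise direct sum decompositions and do not aim at a small number of generators.

We associate to $F$ a multiset $\cB(F)$ of segments in the direction $(1,\ldots,1)$, called bars. It takes direct sums to unions and is $1$-Lipschitz for the interleaving distance (Theorem~\ref{thm stability}). Rescale the parameters so that $F$ is generated in the unit cube, and let $N_\delta(F)$ be the number of bars longer than $\delta$. Our main result, Theorem~\ref{thm main}, states that these bars generate a subfunctor $D_\delta F\subset F$ at distance at most $B\delta$ from $F$, and that
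\[
\fc(F)_{B\delta}\ \leq\ \rank D_\delta F\ \leq\ N_\delta(F)\ \leq\ A\cdot \fc(F)_\delta ,
\]
where $A=O(\log^{r-1}(1/\delta))$ and $B=O(\log(1/\delta))$, with constants depending only on $r$. In particular $A$ and $B$ do not depend on the size of $F$. The operation $D_\delta$ is a functor and is itself $1$-Lipschitz. The long bars also locate features: each of them marks a region in which every approximation of $F$ must have a generator (Theorem~\ref{thm location}). In the same way we obtain stable barcodes for all the Betti numbers, and those in degrees $0$ and $1$ control the size of an approximate presentation (Theorem~\ref{thm presentation}).

Some loss is the price of stability. For $r\geq 2$ no Lipschitz map, functorial or not, satisfies such estimates with constant $A$ and $B$ (Theorem~\ref{thm ramsey}). In particular the denoisings of~\cite{Noise} cannot be chosen in a Lipschitz way. For natural denoisings, such as $D_\delta$, the losses must grow at an essentially logarithmic rate. For $r\geq3$ they satisfy $B\log A=\Omega(\log(1/\delta))$, and our construction attains this bound (Theorem~\ref{thm natural}). We do not know whether the exponent $r-1$ is optimal.

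The construction arranges the diagonal lines in a hierarchy. On each line it keeps the part of $F$ that does not come from simpler lines. Discarding short bars is then similar to wavelet thresholding, and the inequality $N_\delta\leq A\cdot\fc_\delta$ plays the role of the oracle inequality of Donoho and Johnstone~\cite{DJ}. Dyadic hierarchies in which every point has few ``hubs'' are known from local monotonicity reconstruction and transitive-closure spanners~\cite{SS,Spanners}. Those treat each coordinate separately. Stability requires a hierarchy invariant under diagonal translations, and we build one from the congruences between the coordinates. The Ramsey argument in Theorem~\ref{thm ramsey} is in the spirit of Linial~\cite{Linial} and of Kalton's interlacing sets~\cite{Kalton}.

\medskip

\paragraph{\em Organisation of the Paper.} Section 2 fixes notation and states the results we quote. Section 3 is combinatorial and describes the hierarchy of lines. In Section 4 we define the barcode and prove that it is stable. Section 5 shows that every approximation needs the long bars, and Section 6 shows that they suffice. Section 7 extends this from generators to relations. The lower bounds are proved in Section 8, and Section 9 lists questions that remain open.

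\section{Notation and Background}

\begin{point}\label{pt functors}
We fix a field $K$ and an integer $r\geq1$. The symbol $\QQ^r$ denotes the poset of all $r$-tuples of rational numbers. For $C\subset\{1,\ldots,r\}$, the vector $e_C$ has coordinates $1$ in $C$ and $0$ elsewhere, and $\one=(1,\ldots,1)$. Scales such as $\epsilon$ and $\delta$ are rational.

Unless stated otherwise, a functor is a functor $F\colon\QQ^r\to\Vect_K$. An element $f$ of $F(v)$ has {\bf degree} $v$, and $f_x$ denotes its image in $F(x)$ for $x\geq v$. The free functor on one generator of degree $v$ is $K(v,-)$. We call a functor {\bf compact} if it is finitely presented. The compact functors generated in non-negative degrees are the compact tame functors of~\cite{Noise}, extended by zero. Clearing denominators reduces statements about finitely many compact functors to graded modules over a polynomial ring. Thus kernels, cokernels and finitely generated subfunctors of compact functors are compact, and minimal free resolutions exist. The number of generators of the $i$-th term of the minimal resolution of $F$ is $\beta_iF$, and $\rank F=\beta_0F$.

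A compact functor is {\bf normalised} if it is generated in degrees from $[0,1]^r$. A functor generated in $[0,\Delta]^r$ is normalised by dividing all degrees by $\Delta$. This replaces a scale $\delta$ by $\delta/\Delta$.
\end{point}

\begin{point}\label{pt upsets}
Subfunctors of the constant functor $K$ correspond to upward closed subsets of $\QQ^r$, called {\bf upsets}, and we identify the two. The rank of a finitely generated upset is the number of its minimal elements.
\end{point}

\begin{point}\label{pt interleaving}
Set $F[\epsilon](x)=F(x+\epsilon\one)$. For $\epsilon\geq0$, let $T^\epsilon\colon F\to F[\epsilon]$ be given by the structure maps, and let $T^\epsilon F\subset F$ be the image of $F[-\epsilon]\to F$. An {\bf $\epsilon$-interleaving} is a pair of maps $F\to G[\epsilon]$ and $G\to F[\epsilon]$ whose two compositions are $T^{2\epsilon}$. The infimum of such $\epsilon$ is the interleaving distance $d_I(F,G)$, see~\cite{Lesnick}.

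Suppose the kernel of $\phi\colon F\to G$ is annihilated by $T^\epsilon$ and the cokernel by $T^{\epsilon'}$. Then $F$ and $G$ are $(\epsilon+\epsilon')$-interleaved. One map is $T^{\epsilon+\epsilon'}\phi$. The other sends $g$ to $T^\epsilon f$, where $f$ is any preimage of $T^{\epsilon'}g$.
\end{point}

\begin{point}\label{pt bar}
We use the standard noise in the direction of $\one$, whose $\epsilon$-component consists of the functors annihilated by $T^\epsilon$. Its pseudometric lies between $d_I$ and $6d_I$ \cite[Section 8]{Noise}. For $\delta>0$, the {\bf feature counting invariant} $\fc(F)_\delta$ is the least rank of a functor at distance less than $\delta$ from $F$ in that pseudometric. We only need the following description, which is~\cite[Proposition 11.1]{Noise}:
\[
\fc(F)_\delta=\min\{\rank H\mid H\subset F\text{ is compact and } T^\epsilon F\subset H\text{ for some }\epsilon<\delta\}.
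\]
If $G$ is $\epsilon$-interleaved with $F$, then the image of $G[-\epsilon]\to F$ contains $T^{2\epsilon}F$. Hence $\fc(F)_\delta\leq\rank G$ for $\delta>2\epsilon$.
\end{point}

\begin{point}\label{pt onedim}
Let $M$ and $M'$ be compact functors indexed by $\QQ$. We use three standard facts.
\begin{enumerate}
\item $M$ is a finite direct sum of {\bf bars} $[s,t)$ with $s<t\leq\infty$, and their multiset is unique. The number of bars longer than $\delta$ is $\rank T^\delta M$. A compact subfunctor or quotient of $M$ has rank at most $\rank M$.
\item If $M$ and $M'$ are $\epsilon$-interleaved, then their bars admit an {\bf $\epsilon$-matching}. This is a partial bijection which is defined on all bars longer than $2\epsilon$, on both sides, and which moves endpoints by at most $\epsilon$ \cite{Proximity,Induced}.
\item If $M'$ is a quotient of $M$, there is an injection from the bars of $M'$ to the bars of $M$ which sends each $[s,t)$ to some $[s,t')$ with $t'\geq t$ \cite{Induced}.
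\end{enumerate}
\end{point}

\section{A hierarchy of lines}\label{sec lines}

In this section we describe the lines on which the bars will lie. We fix an integer $q\geq 2$. The estimates quoted in the introduction are for $q=2$. Other values of $q$ are needed only to match the lower bound in Section~\ref{sec lower}.

\begin{point}\label{pt lines}{\bf Level and depth.}
A point $x$ in $\QQ^r$ is {\bf $q$-adic} if all the differences $x_i-x_j$ belong to $\ZZ[1/q]$. For $m\geq0$, let $\Pi_m(x)$ be the partition of $\{1,\ldots,r\}$ in which $i$ and $j$ lie in the same block when $x_i-x_j\in q^{-m}\ZZ$. These partitions become coarser as $m$ grows. The {\bf level} of a $q$-adic point $x$ is the least $m$ for which $\Pi_m(x)$ has a single block. Its {\bf depth} is
\[
p(x)=\sum_{m\geq0}\big(|\Pi_m(x)|-1\big).
\]
A point of level at most $\kappa$ has depth at most $(r-1)\kappa$.
\end{point}

\begin{point}\label{pt branches}{\bf Branches and parents.}
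Let $m\geq1$, and let $C\neq C'$ be blocks of $\Pi_{m-1}(x)$ contained in the same block of $\Pi_m(x)$. There is a unique $\ell$ with $0<\ell<q^{1-m}$ such that $x_i-x_j\equiv\ell$ modulo $q^{1-m}\ZZ$ for $i\in C$ and $j\in C'$. It is a multiple of $q^{-m}$. We call $(C,\ell)$ a {\bf branch} of $x$, and $x-\ell e_C$ a {\bf parent} of $x$. Exchanging $C$ and $C'$ gives the branch $(C',q^{1-m}-\ell)$. A point of level $0$ has no branches.
\end{point}

\begin{prop}\label{prop parent}
If $y$ is a parent of $x$, then $p(y)\leq p(x)-1$, and the level of $y$ is at most the level of $x$.
\end{prop}
\begin{proof}
Let $y=x-\ell e_C$, with $m$ and $C'$ as in~\ref{pt branches}. For $k\geq m$ we have $\ell\in q^{-k}\ZZ$, so $\Pi_k(y)=\Pi_k(x)$. For $k<m$, each block of $\Pi_k(x)$ is contained in $C$ or disjoint from $C$. The differences inside it do not change, so $\Pi_k(y)$ is at least as coarse as $\Pi_k(x)$. For $k=m-1$ it is strictly coarser, since $C$ and $C'$ merge.
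\end{proof}

A {\bf line} is a subset $L=x+\QQ\one$ of $\QQ^r$. It is totally ordered, and we measure lengths on it by the coefficient of $\one$. The partitions, level, depth and branches of $x$ depend only on the line through $x$. They also do not change when an integer vector is added to $x$. The {\bf width} of $L$ is $\max_ix_i-\min_ix_i$. Let $\cL$ be the set of $q$-adic lines of width less than $2$, and let $\cL_\kappa$ be the finite subset of those of level at most $\kappa$.

\begin{example}\label{ex two}
For $r=1$ there is one line and it has no branches. For $r=q=2$, a line in $\cL$ is given by the dyadic number $x_2-x_1$ in $(-2,2)$. The lines $-1$, $0$ and $1$ have level $0$. If $x_2-x_1$ is an odd multiple of $2^{-m}$ with $m\geq1$, then the parents of $x$ are $x-(2^{-m},0)$ and $x-(0,2^{-m})$. They lie on the two neighbouring lines of smaller level.
\end{example}

\begin{Def}\label{def hub}
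Let $v$ be in $\QQ^r$ and let $L$ be a $q$-adic line. Denote by $v^L$ the least point of $L$ above $v$, and set $u=v^L-v\geq0$. Define
\[
\lambda(v,L)=\min_{(C,\ell)}\Big(\ell-\min_{i\in C}u_i\Big),
\]
where $(C,\ell)$ runs over the branches of $L$. If there are none, $\lambda(v,L)=\infty$. We call $L$ a {\bf hub} of $v$ if $\lambda(v,L)>0$, that is, if no parent of $v^L$ lies above $v$.
\end{Def}

The number of lines in $\cL_\kappa$ has order $q^{(r-1)\kappa}$, but very few of them are hubs of a given point.

\begin{prop}\label{prop hubs}
Any $v$ in $\QQ^r$ has at most $r^{r-2}\big((q-1)\kappa+3\big)^{r-1}$ hubs in $\cL_\kappa$.
\end{prop}
\begin{proof}
We encode a hub $L$ by a tree on $\{1,\ldots,r\}$ with labelled edges. Let $x=v^L$ and $u=x-v$.

In each block of $\Pi_0(x)$ choose a spanning tree. Label each of its edges $i<j$ by $x_i-x_j$. This is an integer, and it is $-1$, $0$ or $1$ because the width is less than $2$.

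Next let $1\leq m\leq\kappa$, and consider a block of $\Pi_m(x)$ which is a union of several blocks of $\Pi_{m-1}(x)$. In each of these smaller blocks choose an index at which $u$ is minimal, and join the chosen indices by a path. Label each edge $i<j$ of the path by $(m,\ell)$, where $\ell$ is the residue of $x_i-x_j$ modulo $q^{1-m}\ZZ$. There are $(q-1)\kappa$ possible labels of this kind. By induction on $m$, the edges chosen up to step $m$ form a spanning tree in each block of $\Pi_m(x)$. So we end with a spanning tree of $\{1,\ldots,r\}$.

Consider an edge $i<j$ labelled by $(m,\ell)$. Let $C$ and $C'$ be the blocks of $\Pi_{m-1}(x)$ containing $i$ and $j$. Both $(C,\ell)$ and $(C',q^{1-m}-\ell)$ are branches. Since $L$ is a hub and $u$ is minimal on these blocks at $i$ and $j$, we have $0\leq u_i<\ell$ and $0\leq u_j<q^{1-m}-\ell$. Therefore
\[
x_i-x_j=(v_i-v_j)+(u_i-u_j)\ \in\ (v_i-v_j)+(\ell-q^{1-m},\ \ell).
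\]
This open interval has length $q^{1-m}$, so it contains at most one number with residue $\ell$. Thus $v$ and the label determine $x_i-x_j$.

The labelled tree therefore determines the differences along all its edges, and hence the line $L$. By Cayley's formula there are $r^{r-2}$ trees, and each has $r-1$ edges.
\end{proof}

\begin{point}\label{pt constants}{\bf The two losses.}
For $\delta>0$, let $\kappa(\delta)$ be the least integer $\kappa\geq0$ with $q^{-\kappa}\leq\delta$. Set
\[
A(\delta)=r^{r-2}\big((q-1)\kappa(\delta)+3\big)^{r-1},\qquad B(\delta)=(r-1)\kappa(\delta)+2 .
\]
\end{point}

\section{The barcode}\label{sec barcode}

In this section we define the invariant and show that it is stable and computable. The generators of a functor are found by dividing by the images of all smaller degrees. That quotient is unstable. We divide only by the images of the parents.

\begin{Def}\label{def barcode}
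For a functor $F$ and a $q$-adic line $L$, let $W_LF\colon L\to\Vect_K$ be given by
\[
W_LF(x)=F(x)\Big/\sum_{(C,\ell)}\im\big(F(x-\ell e_C)\to F(x)\big),
\]
where $(C,\ell)$ runs over the branches of $L$, with the maps induced by those of $F$. The {\bf barcode} $\cB(F)$ of a compact functor is the multiset of the bars of $W_LF$ for all $L$ in $\cL$. The number of its bars that are longer than $\delta$ is denoted by $N_\delta(F)$.
\end{Def}

The next proposition shows that $W_LF$ is compact, so that the definition makes sense. Each bar is a segment or a half line in $\QQ^r$. For $r=1$ we recover the classical barcode. Note that $\cB(F)$ does not depend on a scale.

\begin{prop}\label{prop W}
Let $L$ be a $q$-adic line.
\begin{enumerate}
\item $W_L$ is additive and right exact. Moreover $W_L(F[\epsilon])=(W_LF)[\epsilon]$ and $W_L(T^\epsilon)=T^\epsilon$.
\item If $L$ is a hub of $v$, then $W_LK(v,-)$ is a single bar, which starts at $v^L$ and has length $\lambda(v,L)$. Otherwise it is zero.
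\item If $F$ is compact, then so is $W_LF$.
\item If the level of $L$ exceeds $\kappa(\delta)$, then $T^\delta$ annihilates $W_LF$.
\end{enumerate}
\end{prop}
\begin{proof}
(1): $W_L$ is the cokernel of a natural transformation between exact functors, and the branches are the same at all points of $L$.

(2): The value at $x$ is $K$ if $x$ lies above $v$ and no parent of $x$ does. Otherwise it is zero. For $x=v^L+s\one$ with $s\geq0$, the parent $x-\ell e_C$ lies above $v$ exactly when $s+\min_{i\in C}u_i\geq\ell$.

(3): Apply (1) and (2) to a finite presentation.

(4): If $L$ has level $m>\kappa(\delta)$, it has a branch $(C,\ell)$ with $\ell<q^{1-m}\leq\delta$. Then $x\leq x+\delta\one-\ell e_C$, so the map $F(x)\to F(x+\delta\one)$ factors through a parent.
\end{proof}

Thus all bars longer than $\delta$ lie on lines in $\cL_{\kappa(\delta)}$, and $N_\delta(F)$ is finite. We compare barcodes line by line: an $\epsilon$-matching between $\cB(F)$ and $\cB(G)$ consists of an $\epsilon$-matching on every line. The infimum of such $\epsilon$ is the bottleneck distance $d_B$.

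\begin{thm}\label{thm stability}
Let $F$ and $G$ be compact. Then $\cB(F\oplus G)=\cB(F)\sqcup\cB(G)$ and
\[
d_B\big(\cB(F),\cB(G)\big)\leq d_I(F,G).
\]
\end{thm}
\begin{proof}
By~\ref{prop W}(1), every $W_L$ preserves direct sums and $\epsilon$-interleavings. Now apply~\ref{pt onedim}(2).
\end{proof}

\begin{point}\label{pt computation}{\bf Computation.}
Let $F$ be presented by a matrix with $n$ rows and columns in total. By~\ref{prop W}, a presentation of $W_LF$ is obtained as follows. Keep the generators and relations whose degree $v$ has $L$ as a hub, and move each of them to degree $v^L$. Then add one relation for each remaining generator, at the end of its bar.

If $n_L$ rows and columns are kept, then the sum of $n_L$ over $\cL_{\kappa(\delta)}$ is at most $A(\delta)n$ by~\ref{prop hubs}. The hubs of a degree can be listed by running through the labelled trees in that proof. The one-dimensional persistence algorithm~\cite{ZC} takes $O(n_L^3)$ operations on each line. For fixed $r$, all bars longer than $\delta$ are therefore found in $O(A(\delta)n^3)$ operations.
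\end{point}

\section{Long bars and features}\label{sec features}

In this section we show that any approximation of $F$ has to account for the long bars of $\cB(F)$. We first compare numbers and then positions.

\begin{prop}\label{prop sparse}
Let $F$ be compact and let $H\subset F$ be a compact subfunctor containing $T^\delta F$. Then $N_\delta(F)\leq A(\delta)\rank H$.
\end{prop}
\begin{proof}
Let $H$ be minimally generated in degrees $v_1,\ldots,v_n$. For any line $L$ in $\cL$, the subfunctor $T^\delta W_LF$ is contained in the image of $W_LH\to W_LF$. By right exactness, $W_LH$ is a quotient of $\bigoplus_jW_LK(v_j,-)$. So by~\ref{pt onedim}(1) and~\ref{prop W}(2), the rank of $T^\delta W_LF$ is at most the number of $j$ for which $L$ is a hub of $v_j$. Sum over $\cL_{\kappa(\delta)}$ and use~\ref{prop hubs}.
\end{proof}

It is asked in~\cite[13.1]{Noise} for which noise systems any two denoisings at scale $\delta$ have $2\delta$-interleaved $0$-Betti diagrams. For the standard noise this fails, and no constant can replace $2$.

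\begin{example}\label{ex betti}
Let $r=2$ and $M\geq2$. Let $F$ be the upset generated by $v_0=(2,0)$, $v_1=(1,M)$ and $v_2=(0,2M)$. Since $v_2+\one\geq v_1$ and $v_1+\one\geq v_0$, the upsets generated by $\{v_0,v_1\}$ and by $\{v_0,v_2\}$ both contain $T^1F$. A subfunctor of rank one containing $T^\epsilon F$ has its generator below $(\epsilon,\epsilon)$, which is impossible for $\epsilon<2$. Hence $\fc(F)_{3/2}=2$, and both upsets are denoisings at scale $3/2$. Their generators are at bottleneck distance $M$, which is arbitrarily large.
\end{example}

So two approximations need not have their generators near each other. What they have in common is described by the barcode.

\begin{thm}\label{thm location}
Let $F$ and $G$ be compact and $\epsilon$-interleaved, with $\epsilon>0$. Let $g_1,\ldots,g_n$ generate $G$. To every bar of $\cB(F)$ longer than $2\epsilon$ one can assign one of these generators so that the following hold.
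\begin{enumerate}
\item Different bars on the same line receive different generators.
\item Each generator is assigned to at most $A(2\epsilon)$ bars.
\item Suppose a bar starts at $x$ and receives a generator of degree $v$. Then $|\max_i(v_i-x_i)|\leq\epsilon$. Moreover, for every branch $(C,\ell)$ of $x$ there is $i$ in $C$ with $x_i-v_i<\ell+\epsilon$.
\end{enumerate}
\end{thm}
\begin{proof}
Fix $L$. By~\ref{pt onedim}(2), the bars of $W_LF$ longer than $2\epsilon$ inject into the bars of $W_LG$, and their starting points move by at most $\epsilon$. Let $v_j$ be the degree of $g_j$. Since $W_LG$ is a quotient of $\bigoplus_jW_LK(v_j,-)$, by~\ref{pt onedim}(3) its bars inject into the bars of this sum, with the same starting points. The composition is the required assignment, and it satisfies (1).

If a bar starting at $x$ receives a generator of degree $v$, then $L$ is a hub of $v$ and $v^L=x+s\one$ with $|s|\leq\epsilon$. Since $L$ is in $\cL_{\kappa(2\epsilon)}$, statement (2) follows from (1) and~\ref{prop hubs}. Statement (3) follows from $s=\max_i(v_i-x_i)$ and Definition~\ref{def hub}.
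\end{proof}

For instance, let $r=q=2$ and consider a bar longer than $2\epsilon$ which starts at a point $x$ of level $m\geq1$. Then every functor $\epsilon$-interleaved with $F$ has a generator in the square between $x-(2^{-m}+\epsilon)\one$ and $x+\epsilon\one$.

\section{Denoising}\label{sec denoising}

In this section we show that the long bars generate $F$ up to noise. Removing a short bar from a line costs a translation by $\delta$ and moves the problem to lines of smaller depth. This suggests delaying each element by an amount proportional to its depth.

\begin{Def}\label{def D}
Let $D_\delta F\subset F$ be the subfunctor generated by the elements $T^{(p(x)+1)\delta}f$, where $x$ is any $q$-adic point of level at most $\kappa(\delta)$ and $f$ is in $F(x)$.
\end{Def}

For $r=1$ this is $T^\delta F$, the classical operation of shortening every bar by $\delta$.

\begin{point}\label{pt reduction}
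Let $x\geq v$ be $q$-adic and set $x'=x-\lfloor x-v\rfloor$, taking the integer part in each coordinate. Then $v\leq x'\leq x$, the point $x'$ lies in $v+[0,1)^r$, and it has the same level and depth as $x$. If $v$ is in $[0,1]^r$, then the line through $x'$ has width less than $2$.
\end{point}

\begin{prop}\label{prop D}
Let $F$ and $G$ be compact.
\begin{enumerate}
\item Every $\phi\colon F\to G$ satisfies $\phi(D_\delta F)\subset D_\delta G$, with equality if $\phi$ is an epimorphism. Moreover $D_\delta(F[\epsilon])=(D_\delta F)[\epsilon]$.
\item $D_\delta F$ is compact, and $d_I(D_\delta F,D_\delta G)\leq d_I(F,G)$.
\item $T^\epsilon F\subset D_\delta F$ for some $\epsilon<B(\delta)\delta$. In particular $d_I(F,D_\delta F)<B(\delta)\delta$.
\end{enumerate}
\end{prop}
\begin{proof}
Write $\kappa=\kappa(\delta)$. Statement (1) is immediate, since level and depth are constant along lines. It implies that an interleaving of $F$ and $G$ restricts to one of $D_\delta F$ and $D_\delta G$.

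By~\ref{pt reduction}, $D_\delta F$ is generated by the elements $T^{(p(x)+1)\delta}g_x$, where $g$ is one of finitely many generators of $F$, of degree $v$, and $x$ is a point of level at most $\kappa$ in $v+[0,1)^r$. These points lie on finitely many lines $L$, and on each of them $x=v^L$ suffices. This proves (2).

For (3), let $g$ be a generator of degree $v$, and let $x$ be the least point of $q^{-\kappa}\ZZ^r$ above $v$. All coordinates of $x-v$ are less than $\delta$. The level of $x$ is at most $\kappa$, so $p(x)\leq(r-1)\kappa$. Hence $D_\delta F$ contains $T^\epsilon g$ for some $\epsilon<\delta+((r-1)\kappa+1)\delta$. Take the largest such $\epsilon$ over the generators.
\end{proof}

For each $L$ in $\cL$, choose a decomposition of $W_LF$ into bars. For a bar $b$ starting at $x$, let $g^b$ in $F(x)$ be a lift of its generator, and write $p(b)=p(x)$. These choices are made once and serve for all scales.

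\begin{thm}\label{thm main}
Let $F$ be normalised and $\delta>0$. Then $D_\delta F$ is generated by the elements $T^{(p(b)+1)\delta}g^b$, where $b$ runs over the bars of $\cB(F)$ longer than $\delta$. Consequently
\[
\fc(F)_{B(\delta)\delta}\ \leq\ \rank D_\delta F\ \leq\ N_\delta(F)\ \leq\ A(\delta)\,\fc(F)_\delta .
\]
\end{thm}
\begin{proof}
Let $H$ be generated by these elements. Bars longer than $\delta$ lie on lines of level at most $\kappa=\kappa(\delta)$, so $H\subset D_\delta F$. For the other inclusion we prove by induction on $p=p(x)$ that $T^{(p+1)\delta}f$ belongs to $H$ whenever $x$ has level at most $\kappa$ and $f$ is in $F(x)$.

The element $f$ is a linear combination of images of generators of $F$, whose degrees lie in $[0,1]^r$. By~\ref{pt reduction} we may therefore assume that the line $L$ through $x$ is in $\cL$. The class of $f$ in $W_LF(x)$ is a linear combination of the classes of $g^b_x$, for the bars $b$ containing $x$. The map $T^\delta$ annihilates the summands whose length is at most $\delta$. Hence, in $F(x+\delta\one)$,
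\[
T^\delta f=\sum_b c_b\,T^\delta g^b_x+\sum_y f^y_{x+\delta\one}.
\]
Here $b$ runs over the bars on $L$ that contain $x$ and are longer than $\delta$, the $c_b$ are scalars, $y$ runs over the parents of $x+\delta\one$, and $f^y$ is in $F(y)$. If $p=0$, the second sum is empty.

Apply $T^{p\delta}$. The terms of the first sum land in $H$, because $p(b)=p$. By~\ref{prop parent}, each $y$ has level at most $\kappa$ and satisfies $p(y)+1\leq p$. So $T^{p\delta}f^y$ belongs to $H$ by induction. This proves $H=D_\delta F$, and with it the middle inequality.

The first inequality follows from~\ref{prop D}(3) and~\ref{pt bar}. The last follows from~\ref{prop sparse} and~\ref{pt bar}.
\end{proof}

One can also omit the delays. This gives approximations whose generators are nested as the scale varies, as hoped for at the end of~\cite[Section 12]{Noise}.

\begin{cor}\label{cor nested}
Let $F$ be normalised, and let $H_\delta\subset F$ be generated by the elements $g^b$ for the bars $b$ longer than $\delta$. Then $T^{B(\delta)\delta}F\subset H_\delta$, and $H_\delta\subset H_{\delta'}$ for $\delta'\leq\delta$.
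\end{cor}
\begin{proof}
By~\ref{thm main}, $H_\delta$ contains $D_\delta F$. Now use~\ref{prop D}(3).
\end{proof}

According to~\cite[Corollary 9.8]{Noise}, the feature count of a direct sum lies between the maximum and the sum of the counts of the summands. Since $N_\delta$ is additive, the sum is nearly the right answer, however many summands there are.

\begin{cor}
If $F_1,\ldots,F_n$ are normalised, then
\[
\sum_j\fc(F_j)_{B(\delta)\delta}\leq A(\delta)\,\fc\Big(\bigoplus_jF_j\Big)_\delta .
\]
\end{cor}

No construction that factors through the rank invariant can satisfy the inequalities of Theorem~\ref{thm main}.

\begin{example}\label{ex rank}
Let $r=q=2$, and let $F$ be free on generators of degrees $(i/n,1-i/n)$ for $0\leq i\leq n$. Let $G$ be the direct sum of the upsets $\{x\mid\dim F(x)\geq k\}$ for $1\leq k\leq n+1$. The two functors have the same dimensions and injective structure maps, so they have the same rank invariant. The $k$-th upset has $n+2-k$ minimal elements, hence $\rank G=(n+1)(n+2)/2$.

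Suppose $H\subset G$ contains $T^\epsilon G$ with $\epsilon<1/n$. The functor $G$ is constant on the half open cells of the grid $\frac1n\ZZ^2$. Moving the generators of $H$ down to the grid therefore gives generators of $G$. Thus $\fc(G)_{1/n}=\rank G$. For $\delta=n^{-2}$ and large $n$ we have $B(\delta)\delta\leq 1/n$. So $N_\delta(G)\geq n^2/2$, while $N_\delta(F)=O(n\log n)$.
\end{example}

\section{Barcodes for relations}\label{sec relations}

In this section we extend the barcode to the higher Betti numbers. Let $W^i_L$ be the $i$-th left derived functor of $W_L$. Thus $W_L^iF$ is the $i$-th homology of $W_LP_\bullet$, where $P_\bullet$ is a free resolution of $F$. Let $\cB^i(F)$ consist of the bars of $W^i_LF$ for $L$ in $\cL$, and let $N^i_\delta(F)$ count those longer than $\delta$. By right exactness, $\cB^0=\cB$.

\begin{prop}\label{prop higher}
For compact $F$ and $G$ we have $d_B(\cB^i(F),\cB^i(G))\leq d_I(F,G)$. If $F$ and $G$ are $\delta/2$-interleaved, then $N^i_\delta(F)\leq A(\delta)\,\beta_iG$.
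\end{prop}
\begin{proof}
Translation is exact and preserves free functors, and $T^\epsilon$ on $P_\bullet$ lifts $T^\epsilon$ on $F$. Hence $W^i_L$ commutes with translations and with $T^\epsilon$, and so it preserves interleavings. This gives the first claim.

For the second, $T^\delta$ on $W^i_LF$ factors through a translate of $W^i_LG$. The functor $W^i_LG$ is a subquotient of $W_LQ_i$, where $Q_\bullet$ is the minimal resolution of $G$. So $\rank T^\delta W^i_LF\leq\rank W_LQ_i$. By~\ref{prop W}(4), only lines in $\cL_{\kappa(\delta)}$ contribute. Sum over them and use~\ref{prop hubs}.
\end{proof}

\begin{thm}\label{thm presentation}
Let $F$ have a finite presentation with all degrees in $[0,1]^r$. Write $A=A(\delta)$ and $B=B(\delta)$. Then $F$ is $B(B+2)\delta$-interleaved with a functor presented by $N^0_\delta(F)$ generators and at most $N^1_\delta(F)+A\,N^0_\delta(F)$ relations.
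\end{thm}
\begin{proof}
Let $\bar x$ be the coordinatewise minimum of $x$ and $\one$. By the assumption, $F(\bar x)\to F(x)$ is an isomorphism for all $x$. So each $g^b$ is the image of an element with degree in the unit cube. Let $P$ be free on these elements, for the bars longer than $\delta$. Let $H$ and $R$ be the image and the kernel of $P\to F$. By~\ref{cor nested}, $T^{B\delta}F\subset H$. Since $P(\bar x)\to P(x)$ is an isomorphism as well, so is $R(\bar x)\to R(x)$. Hence $R$ is normalised.

Set $\delta'=(B+1)\delta$. For each $L$ there is an exact sequence
\[
W^1_LH\to W_LR\to W_LP .
\]
Let $X$ be the image of the first map. The map $T^{B\delta}$ on $H$ factors through the inclusion $H\subset F$. So $T^{\delta'}$ on $W^1_LH$ factors through $T^\delta$ on $W^1_LF$, which gives $\rank T^{\delta'}X\leq\rank T^\delta W^1_LF$. The quotient $W_LR/X$ embeds in $W_LP$, so its rank is at most $\rank W_LP$. Lifts of its generators, together with generators of $T^{\delta'}X$, generate a subfunctor containing $T^{\delta'}W_LR$. By~\ref{pt onedim}(1),
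\[
\rank T^{\delta'}W_LR\leq\rank T^\delta W^1_LF+\rank W_LP .
\]
Summing over $\cL_{\kappa(\delta)}$ and using~\ref{prop hubs}, we get $N_{\delta'}(R)\leq N^1_\delta(F)+A\,N^0_\delta(F)$.

By~\ref{thm main}, $R'=D_{\delta'}R$ has at most this many generators. Since $B(\delta')\leq B$, it contains $T^{B\delta'}R$. The map $P/R'\to F$ thus has kernel annihilated by $T^{B(B+1)\delta}$ and cokernel annihilated by $T^{B\delta}$. Conclude with~\ref{pt interleaving}.
\end{proof}

Combined with~\ref{prop higher}, this says that the presentation has at most $A\beta_0G$ generators and at most $A\beta_1G+A^2\beta_0G$ relations, for every compact $G$ that is $\delta/2$-interleaved with $F$.

\section{Lower bounds}\label{sec lower}

In this section we show that the losses $A$ and $B$ cannot be removed. For $r=1$, the assignment $F\mapsto T^\delta F$ satisfies the three conditions of the next theorem with $a=b=c=1$.

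\begin{thm}\label{thm ramsey}
Let $r\geq2$ and let $a$, $b$, $c$ be positive integers. If $\delta$ is small enough, there is no function $D$ from normalised functors to compact functors such that, for all $F$ and $G$,
\[
d_I(F,DF)\leq b\delta,\qquad\rank DF\leq a\fc(F)_\delta,\qquad d_I(DF,DG)\leq c\,d_I(F,G).
\]
\end{thm}
\begin{proof}
Let $M$ be a compact functor with one-dimensional colimit. For $y$ in $\QQ$, let $\varphi_M(y)$ be the least $s$ such that $M(s,y,w)$ maps onto the colimit for some $w$ in $\QQ^{r-2}$, or $\infty$ if there is no such $s$. Equivalently, $\varphi_M(y)$ is the least first coordinate of a generator which is non-zero in the colimit and has second coordinate at most $y$. So $\varphi_M$ is a non-increasing, right continuous step function with at most $\rank M$ jumps. An $\epsilon$-interleaving of $M$ and $M'$ induces an isomorphism of colimits. Hence
\begin{equation}\label{eq steps}
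\varphi_{M'}(y+\epsilon)\leq\varphi_M(y)+\epsilon\quad\text{and}\quad\varphi_M(y+\epsilon)\leq\varphi_{M'}(y)+\epsilon .
\end{equation}

Assume that $D$ exists. Put $h=2b\delta$ and $n=a(12b+1)$, and fix an integer $m>24cn^2$. Let $\Gamma$ be the set of positive multiples of $5h$ in $[0,1]$. For a subset $Y=\{y_1<\cdots<y_m\}$ of $\Gamma$, set $y_0=0$ and let $F_Y$ be the upset generated by
\[
\big(3h(1-j/m),\ y_j,\ 0,\ldots,0\big),\qquad 0\leq j\leq m .
\]
Go through these generators in order. Keep the first, and keep a later one when its first coordinate is more than $\delta/2$ below that of the last one kept. At most $1+6h/\delta=12b+1$ are kept, and they generate an upset containing $T^{\delta/2}F_Y$. Therefore $\rank DF_Y\leq n$.

Write $\varphi_Y$ for $\varphi_{DF_Y}$. The functors $F_Y$ and $DF_Y$ are $h$-interleaved. The function $\varphi_{F_Y}$ equals $3h$ on $[0,y_1)$ and $0$ from $y_m$ on. By~\eqref{eq steps},
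\[
2h\leq\varphi_Y(y_1-2h)<\infty\quad\text{and}\quad\varphi_Y(y_m+h)\leq h .
\]
So $\varphi_Y$ has a jump of size at least $h/n$ at some point $t(Y)$ between $y_1-2h$ and $y_m+h$. Colour $Y$ by an index $j$ in $\{1,\ldots,m\}$ for which $y_j$ is nearest to $t(Y)$.

The numbers $m$ and $n$ do not depend on $\delta$, and $\Gamma$ is large when $\delta$ is small. By Ramsey's theorem there are $z_1<\cdots<z_{m+2n}$ in $\Gamma$ all of whose $m$-element subsets have the same colour $j$. Set $Y_i=\{z_{i+1},\ldots,z_{i+m}\}$ for $0\leq i\leq2n$. The elements of $\Gamma$ are at least $5h$ apart, so $z_{i+j}$ is nearest to $t(Y_i)$ among all the $z_k$. It follows that the $n+1$ numbers $t(Y_0),t(Y_2),\ldots,t(Y_{2n})$ are at least $5h$ apart.

Below any given number, the sets $Y_i$ and $Y_0$ have numbers of elements that differ by at most $2n$. So $F_{Y_i}$ and $F_{Y_0}$ are $(6nh/m)$-interleaved. Hence $DF_{Y_i}$ and $DF_{Y_0}$ are $\eta$-interleaved, where $\eta=12cnh/m<h/(2n)$. For every $y<t(Y_i)$, \eqref{eq steps} gives
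\[
\varphi_{Y_0}(y-\eta)\ \geq\ \varphi_{Y_i}(y)-\eta\ \geq\ \varphi_{Y_i}(t(Y_i))+h/n-\eta\ >\ \varphi_{Y_0}(t(Y_i)+\eta).
\]
Thus $\varphi_{Y_0}$ has a jump within distance $\eta$ of each $t(Y_i)$. This gives $n+1$ distinct jumps and contradicts $\rank DF_{Y_0}\leq n$.
\end{proof}

A denoising in the sense of~\cite[Section 12]{Noise} satisfies the first two conditions with $a=b=1$. So for $r\geq2$ no choice of such denoisings is Lipschitz with a constant independent of the scale.

The growth rate that Ramsey's theorem provides is extremely slow. For operations with the formal properties of $D_\delta$ we can do much better.

\begin{Def}\label{def natural}
A {\bf natural denoising} assigns to each compact functor $F$ a compact subfunctor $DF\subset F$ with the properties in~\ref{prop D}(1). It has {\bf losses} $(a,b)$ at scale $\delta$, where $a$ and $b$ are positive integers, if $\rank DF\leq a\fc(F)_\delta$ and $T^{b\delta}F\subset DF$ for every normalised $F$.
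\end{Def}

By~\ref{prop D} and~\ref{thm main}, $D_\delta$ is a natural denoising with losses $(A(\delta),B(\delta))$.

\begin{thm}\label{thm natural}
Suppose a natural denoising has losses $(a,b)$ at scale $\delta$.
\begin{enumerate}
\item If $r=2$, then $6ab\log(2a+2)>\log(1/\delta)$.
\item If $r\geq3$, then $4b\log(2a+2)>\log(1/\delta)$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $I(v)$ be the upset $DK(v,-)$. All its points lie above $v$. We have $I(v')\subset I(v)$ for $v'\geq v$, and $I(v+\epsilon\one)=I(v)+\epsilon\one$. Being natural, $D$ commutes with finite direct sums. It also preserves epimorphisms. So if $F$ is the upset generated by $v_1,\ldots,v_k$, then $DF=I(v_1)\cup\cdots\cup I(v_k)$.

Put $n=a+1$. For an interval $J=[\alpha,\beta]\subset[0,1]$ with rational endpoints, and for $1\leq k\leq n$, define:
\[
\begin{array}{l|llll}
 & v_J & o_J(s) & \tau & \sigma_k\\ \hline
r=2 & (0,\alpha) & (s,\beta) & \delta/(2n) & (n-k)\tau\\
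r\geq3 & (0,\alpha,1-\beta,0,\ldots,0) & (s,\beta,1-\alpha,1,\ldots,1) & \delta/2 & 0
\end{array}
\]
If $J'\subset J$, then $v_{J'}\geq v_J$ and $o_{J'}(s)\leq o_J(s)$. For $J$ of length $|J|\geq b\delta$, let $\theta(J)$ be the least $s$ with $o_J(s)\in I(v_J)$. Since $v_J+b\delta\one$ belongs to $I(v_J)$ and lies below $o_J(b\delta)$, we have $0\leq\theta(J)\leq b\delta$.

Now assume $|J|\geq2nb\delta$. Cut $J$ into $2n$ equal parts, and let $J_1,\ldots,J_n$ be the first, third, fifth and so on. We claim that $\theta(J_k)\geq\theta(J)+\tau$ for some $k$.

Suppose not, so that $s=\max_k\theta(J_k)<\theta(J)+\tau$. Let $F$ be the upset generated by $v_J+\frac\delta2\one$ and the points $v_{J_k}+\sigma_k\one$. It is normalised. All its generators lie above $v_J$, so the first of them generates an upset containing $T^{\delta/2}F$. Hence $\rank DF\leq a$. On the other hand $DF$ is the union of the upsets
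\[
U_0=I(v_J)+\tfrac\delta2\one\quad\text{and}\quad U_k=I(v_{J_k})+\sigma_k\one\quad(1\leq k\leq n).
\]
The point $t_k=o_{J_k}(s)+\sigma_k\one$ lies in $U_k$. We check that it lies in no other $U_l$.

If $l=0$, or if $r=2$ and $l<k$, then $U_l\subset I(v_J)+(\sigma_k+\tau)\one$. So $t_k\in U_l$ would imply $o_J(s-\tau)\in I(v_J)$, contradicting $s-\tau<\theta(J)$. In the remaining cases $t_k$ does not even lie above $v_{J_l}$. For $r\geq3$ this is because $J_k$ and $J_l$ are disjoint. For $r=2$ and $l>k$ it is because the gap between them is at least $\delta>\sigma_k$.

A minimal element of $DF$ below $t_k$ must therefore belong to $U_k$, and so it is not below any other $t_l$. Thus $\rank DF\geq n>a$. This contradiction proves the claim.

Let $m=b\delta/\tau+1$. If $(2n)^{-m}\geq b\delta$, we can apply the claim $m$ times, starting from $[0,1]$. We reach an interval of length at least $b\delta$ with $\theta\geq m\tau>b\delta$, which is impossible. Hence
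\[
m\log(2a+2)+\log b>\log(1/\delta).
\]
Here $m=2b(a+1)+1$ for $r=2$ and $m=2b+1$ for $r\geq3$. Since $\log b\leq b\log(2a+2)$, both statements follow.
\end{proof}

\begin{point}\label{pt tradeoff}{\bf The optimal trade-off.}
Let $r\geq3$, let $\delta$ be small, and choose the base with $\log(1/\delta)\leq q\leq1/\delta$. Then $B(\delta)=O(\log(1/\delta)/\log q)$ and $\log A(\delta)=O(\log q)$. So $D_\delta$ attains the bound in~\ref{thm natural}(2), up to a factor depending only on $r$.

The two ends of this range give the following. If the loss in rank is to be polylogarithmic, the best possible loss in scale has order $\log(1/\delta)/\log\log(1/\delta)$. If the loss in scale is to be constant, the loss in rank must be a power of $1/\delta$, and an arbitrarily small power can be achieved.
\end{point}

\section{Future Directions}

\begin{point}
Theorem~\ref{thm natural} settles the trade-off for $r\geq3$ only when the loss in rank is at least a sufficiently large power of $\log(1/\delta)$. We do not know the least possible loss in rank when the loss in scale is logarithmic, nor the exact trade-off for $r=2$. For arbitrary Lipschitz maps we have shown only that the losses are unbounded. A denoising which does not preserve epimorphisms might do better than $D_\delta$.
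\end{point}

\begin{point}
The barcodes $\cB^i$ are stable in every degree, but the presentation in Theorem~\ref{thm presentation} depends on choices. It would be useful to have a Lipschitz functor which nearly minimises the numbers of generators and relations at the same time.
\end{point}

\begin{point}
Rescaling the coordinates extends our results to the standard noise in the direction of any ray with positive coordinates. The proofs use only two properties of the hierarchy, namely small depth and few hubs. It is natural to ask which other noise systems, in particular which of the simple noise systems of~\cite{GC}, admit such a hierarchy.
\end{point}

\end{document}
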